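\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of almost sure typicality]{A short proof of
  almost sure typicality in families of expanding interval mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $T_a$ be a family of piecewise expanding interval mappings, each
  with a unique absolutely continuous invariant probability measure
  $\mu_a$. We give a short and elementary proof of T.~Persson's
  theorem that a point $X(a)$ is typical for $(T_a,\mu_a)$ for almost
  every $a$. Of the three assumptions in that theorem, the proof uses
  only transversality.
\end{abstract}

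\maketitle

\section{Introduction}

Consider piecewise expanding mappings $T_a$ of $[-1,1]$ and a point
$X(a)$, both depending smoothly on a parameter $a$ in an interval
$I$. A point $x$ is called typical for $(T_a,\mu)$ if $\frac1n
\sum_{j=0}^{n-1} \delta_{T_a^j(x)}$ tends weakly to $\mu$. When $T_a$
has only one absolutely continuous invariant probability measure
$\mu_a$, Lebesgue almost every $x$ is typical for $(T_a,\mu_a)$. The
question here is whether the particular point $X(a)$ is typical for
almost every $a$.

For mappings of constant slope, positive answers were given by
Schmeling \cite{schmeling}, Bruin \cite{bruin}, and Faller and Pfister
\cite{fallerpfister}. Schnellmann \cite{schnellmann} treated nonlinear
families under a transversality condition, uniform bounds on the
invariant densities, and the requirement that the symbolic dynamics
increases with $a$. In \cite{schnellmann2} he obtained typicality from
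an almost sure invariance principle, under other additional
conditions. Persson \cite{persson} assumed transversality, a covering
property and a large image property. He perturbed the family to one
with increasing symbolic dynamics, and then applied the multiple
correlation estimates of \cite{schnellmann}.

We prove Persson's theorem from transversality alone. The proof needs
no perturbation, no comparison of the dynamics at different
parameters, no correlation estimates and no bounds on invariant
densities. It quotes nothing beyond basic real analysis and measure
theory.

The closest earlier argument is that of Schmeling and of Faller and
Pfister. They use that parameters with a common itinerary form a short
interval, and they count itineraries by means of entropy. We put
weights on the itineraries instead, by the argument known in
information theory as Barron's lemma \cite{barron}. (For related
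entropy arguments in the phase space, see \cite[Chapter~6]{keller}.)
The weights are supplied by a form of the Lasota--Yorke inequality
\cite{lasotayorke, rychlik}, which we prove in the manner of Chernov's
growth lemma \cite{chernov}. The comparison of derivatives in
Section~\ref{sec:parameter} is standard, see
\cite[Lemma~2.1]{schnellmann}. So is the reduction of typicality to
absolute continuity of accumulation points, see
\cite{benedickscarleson, bjorklundschnellmann, schnellmann}.

\section{Statement of the Result} \label{sec:statement}

We work with the families of \cite{persson}, and use the following of
their properties.

\begin{itemize}
  \item The partition points $-1 = b_0(a) < b_1(a) < \cdots < b_p(a) =
    1$ are $C^1$ functions of $a \in I$. We write $D_i(a) =
    (b_{i-1}(a), b_i(a))$.
  \item There are constants $\lambda > 1$ and $L > 0$ such that each
    branch $T_a \colon D_i(a) \to [-1,1]$ is $C^1$, satisfies $|T_a'|
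    \geq \lambda$, and has an $L$-Lipschitz derivative.
  \item The mapping $(a,x) \mapsto T_a(x)$ is differentiable on each
    of the strips $\{\, (a,x) : x \in D_i(a) \,\}$.
\end{itemize}
The last property holds when $T_a(x)$ and $T_a'(x)$ are $C^1$ in $a$
within the strips. Indeed, both partial derivatives then exist, and
$T_a'(x)$ is jointly continuous because of the Lipschitz condition.

We leave $T_a$ undefined at the partition points, and put
\[
\xi_j(a) = T_a^j(X(a)),
\]
where $X \colon I \to [-1,1]$ is $C^1$. Let $\mathscr{Q}_j$ be the
collection of maximal open intervals on which $\xi_0, \ldots,
\xi_{j-1}$ avoid the partition points. On these intervals $\xi_j$ is
differentiable. As in \cite{persson}, the functions $\xi_j$ are
understood to be piecewise smooth with these pieces, so that
$\mathscr{Q}_j$ covers all but finitely many points of $I$. We use
this convention only to know that the orbit of $X(a)$ is defined for
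almost every $a$; see also Remark~\ref{rem:hits}.

Our transversality condition is the following.

\begin{assumption} \label{ass:trans}
  For some $j_0 \geq 0$,
  \[
  \inf_a |\xi_{j_0}'(a)| > \kappa, \qquad \text{where } \kappa =
  \frac{\sup_{a,x} |\partial_a T_a(x)|}{\lambda - 1}.
  \]
\end{assumption}

\begin{theorem} \label{the:main}
  Let Assumption~\ref{ass:trans} hold. Then, for Lebesgue almost every
  $a \in I$, every weak accumulation point of the sequence $\frac1n
  \sum_{j=0}^{n-1} \delta_{\xi_j(a)}$ is absolutely continuous and
  $T_a$-invariant.

  In particular, if each $T_a$ has a unique absolutely continuous
  invariant probability measure $\mu_a$, then $X(a)$ is typical for
  $(T_a,\mu_a)$ for Lebesgue almost every $a \in I$.
\end{theorem}

This contains Theorem~1 of \cite{persson}. There, uniqueness of
$\mu_a$ is a standing hypothesis, and Assumption~2 reads $\inf
|\xi_{j_0}'| \geq \kappa + 2L$. (As in \cite{schnellmann}, $L$ has to
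be positive. Otherwise a constant piecewise linear family with a fixed
point $X$ would be allowed.) The covering and large image properties,
Assumptions~5 and~6 of \cite{persson}, are not needed. We check in
Remark~\ref{rem:unique} that the latter also implies the uniqueness of
$\mu_a$.

\section{Example}

Take numbers $0 = c_0 < c_1 < \cdots$ tending to infinity, and a
mapping $T \colon [0,\infty) \to [0,1]$. Suppose that on every
$(c_i,c_{i+1})$ we have $T' \geq \lambda_0 > 0$, and that $T$ has a
$C^2$ extension to the closure of this interval. For $a >
1/\lambda_0$, let $T_a(x) = T(ax)$ on $[0,1]$.

\begin{corollary}
  Let $X$ be $C^1$, with $0 < X \leq 1$ and $X' \geq 0$. Then $X(a)$
  is typical for almost every $a > 1/\lambda_0$ for which $T_a$ has a
  unique absolutely continuous invariant probability measure.
\end{corollary}

Nothing is assumed about the images of the branches. In
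\cite[Theorem~1.1]{schnellmann} they all start at $0$, and in
\cite[Corollary~1]{persson} they contain a common interval.

\begin{proof}
  Since $aX(a)$ is strictly increasing, it is enough to consider a
  compact interval $I$ on which neither $a$ nor $aX(a)$ takes a value
  $c_i$. There $\xi_1$ is $C^1$ and $\xi_1' \geq \lambda_0 \min_I X >
  0$. Moreover,
  \[
  \xi_{j+1}' = T'(a\xi_j)(\xi_j + a\xi_j') \geq a \lambda_0 \xi_j'.
  \]
  For $j \geq 1$ we have $0 < \xi_j < 1$, and $a\xi_j(a)$ is strictly
  increasing on each smooth piece. By induction, $\xi_j(a)$ is a
  partition point for only finitely many $a$. As $\inf \xi_j' \to
  \infty$, Theorem~\ref{the:main} applies to the point $\xi_1(a)$,
  after an affine change of variable.
\end{proof}

\section{Outline of the proof}

Give each itinerary $w$ of length $k$ a weight $q(w)$, with total
weight less than one. Cut the orbit of $X(a)$ into blocks of length
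$k$, and multiply the numbers $q(w) |(T_a^k)'|$ over $n$ consecutive
blocks. Transversality implies that the integral of this product over
the parameters is exponentially small in $n$, so the product tends to
zero for almost every $a$. Since there are only countably many
rational weights, a single null set of parameters serves for all of
them.

We may therefore fix the parameter first and choose the weights
afterwards. This is why no uniformity in $a$ is required. Given a set
$B$ of small Lebesgue measure $|B|$, the estimate in
Section~\ref{sec:cylinders} provides weights for which each block
contributes at least a constant factor, and each block starting in $B$
an extra factor $1/|B|$. Visits to $B$ must then be rare, and this
gives absolute continuity. The details are in Section~\ref{sec:proof}.

\section{Some preparations: On the cylinders of one mapping}
\label{sec:cylinders}

Let $W_k = \{1,\ldots,p\}^k$. A word $w = w_0 \cdots w_{k-1} \in W_k$
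determines the cylinder
\[
D_w(a) = \{\, x \in [-1,1] : T_a^j(x) \in D_{w_j}(a) \text{ for } 0
\leq j < k \,\}
\]
of order $k$. The non-empty cylinders of order $k$ are disjoint
intervals of positive length, on each of which $T_a^k$ is $C^1$ and
monotone.

In this section $a$ is fixed and omitted from the notation. For $B
\subset [-1,1]$ and $w \in W_k$, put
\[
g(w,B) = \sup_{x \in D_w \cap B} \frac{1}{|(T^k)'(x)|}, \qquad Z_k(B)
= \sum_{w \in W_k} g(w,B),
\]
where the supremum over the empty set is zero.

\begin{proposition} \label{pro:phase}
  There are $m \geq 1$ and $C > 0$, depending only on $T$, such that
  if $B \subset [-1,1]$ is a finite union of intervals and $|B| > 0$,
  then
  \[
  Z_k(B) \leq C|B|
  \]
  for all sufficiently large multiples $k$ of $m$.
\end{proposition}

\begin{proof}
  If $x$ and $y$ lie in the same cylinder of order $k$, then $|T^j(x)
  - T^j(y)| \leq 2\lambda^{j-k}$ for $0 \leq j < k$. Since $\log |T'|$
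  is $L$-Lipschitz on each $D_i$, summing over $j$ gives
  \begin{equation} \label{eq:distortion}
    |(T^k)'(x)| \leq K |(T^k)'(y)|, \qquad K = e^{2L/(\lambda-1)}.
  \end{equation}
  Choose $m$ with $\lambda^m \geq 4$. Let $\rho$ be the least length
  of a non-empty cylinder of order $m$, and put $C = K/\rho$.

  Suppose first that $B$ is an interval. Let $w \in W_k$ and $V = D_w
  \cap B$. The interval $T^k(V)$ meets at most $2 + |T^k(V)|/\rho$
  cylinders $D_v$ of order $m$, since it contains all but at most two
  of those that it meets. For these $v$ we have $g(wv,B) \leq
  g(w,B)/4$, and for the others $g(wv,B) = 0$. By
  \eqref{eq:distortion}, $|T^k(V)| \, g(w,B) \leq K|V|$. Hence
  \[
  \sum_{v \in W_m} g(wv,B) \leq \frac12 g(w,B) + \frac C4 |D_w \cap
  B|.
  \]
  Summing over $w$, we get $Z_{k+m}(B) \leq \frac12 Z_k(B) + \frac C4
  |B|$. As $Z_0(B) \leq 1$, it follows that $Z_{nm}(B) \leq 2^{-n} +
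  \frac C2 |B|$.

  If $B$ is a union of $s$ disjoint intervals, then $Z_{nm}(B) \leq
  s2^{-n} + \frac C2 |B|$ by subadditivity in $B$. This is at most
  $C|B|$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}} \label{sec:proof}

Since $I$ is a countable union of compact intervals, we may assume
that it is compact. Then $\beta = \max_{i,a} |b_i'(a)|$ is finite.

\subsection{Cylinders in the parameter space} \label{sec:parameter}

By the chain rule, $\xi_{j+1}' = T_a'(\xi_j) \xi_j' + (\partial_a
T_a)(\xi_j)$. The last term has modulus at most $(\lambda - 1)\kappa
\leq (|T_a'(\xi_j)| - 1)\kappa$, so
\begin{equation} \label{eq:chain}
  |\xi_{j+1}'| - \kappa \geq |T_a'(\xi_j)| \, (|\xi_j'| - \kappa).
\end{equation}
By Assumption~\ref{ass:trans} and \eqref{eq:chain}, there is a $j_1
\geq j_0$ such that
\begin{equation} \label{eq:fast}
  |\xi_j'| - \kappa > 1 + \beta \qquad \text{on all intervals of }
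  \mathscr{Q}_j, \text{ for all } j \geq j_1.
\end{equation}

\begin{lemma} \label{lem:parameter}
  Let $r \geq j_1$ and $J \in \mathscr{Q}_r$. For $w \in W_n$, put
  $J_w = \{\, a \in J : \xi_r(a) \in D_w(a) \,\}$. Then
  \[
  \int_{J_w} |(T_a^n)'(\xi_r(a))| \, \mathrm{d}a \leq 2.
  \]
\end{lemma}

\begin{proof}
  We show by induction on $n$ that $J_w$ is an open interval, possibly
  empty. For $n = 0$ it is $J$. Suppose that $w \in W_n$ and that
  $J_w$ is an open interval. On it, each function $\xi_{r+n} - b_i$ is
  differentiable, with non-vanishing derivative by \eqref{eq:fast},
  and hence strictly monotone. Therefore
  \[
  J_{wi} = \{\, a \in J_w : \xi_{r+n}(a) > b_{i-1}(a) \,\} \cap \{\, a
  \in J_w : \xi_{r+n}(a) < b_i(a) \,\}
  \]
  is an open interval, which completes the induction.

  Since $b_0$ is constant, we have also shown that $\xi_{r+n} \colon
  J_w \to [-1,1]$ is monotone. Thus $\int_{J_w} |\xi_{r+n}'| \,
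  \mathrm{d}a \leq 2$. Finally, \eqref{eq:chain} and \eqref{eq:fast}
  give
  \[
  |\xi_{r+n}'| \geq |(T_a^n)'(\xi_r)| \, (|\xi_r'| - \kappa) \geq
  |(T_a^n)'(\xi_r)|. \qedhere
  \]
\end{proof}

\subsection{Typical points}

A \emph{weight} of order $k \geq 1$ is a function $q$ from $W_k$ to
the positive rational numbers such that $\sum_w q(w) < 1$. There are
countably many weights. For a weight $q$ of order $k$, define
\[
G_{a,q}(x) = q(w) \, |(T_a^k)'(x)|, \qquad x \in D_w(a), \ w \in W_k.
\]

\begin{proposition} \label{pro:weights}
  For almost every $a \in I$, the orbit of $X(a)$ is defined and
  \begin{equation} \label{eq:product}
    \lim_{n \to \infty} \prod_{i=0}^{n-1} G_{a,q}(\xi_{r+ik}(a)) = 0
  \end{equation}
  for all $k \geq 1$, all weights $q$ of order $k$, and all $r \geq
  j_1$.
\end{proposition}

We first deduce the theorem. Fix a parameter $a$ as in
Proposition~\ref{pro:weights}, and let $C$ be the constant of
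Proposition~\ref{pro:phase} for $T_a$. Let $\nu$ be a weak
accumulation point of the measures $\nu_n = \frac1n \sum_{j=0}^{n-1}
\delta_{\xi_j(a)}$.

Let $B$ be a finite union of relatively open subintervals of $[-1,1]$,
with $0 < |B| < 1$. By Proposition~\ref{pro:phase}, there is a $k \geq
1$ for which both $Z_k([-1,1]) \leq 2C$ and $Z_k(B) \leq C|B|$. The
numbers
\[
\frac{1}{4C} \Bigl( g(w,[-1,1]) + \frac{g(w,B)}{|B|} \Bigr), \qquad w
\in W_k,
\]
then have sum at most $3/4$. Increasing them slightly, we obtain a
weight $q$ of order $k$. By the definition of $g$,
\[
G_{a,q}(x) \geq \frac{1}{4C} \, |B|^{-\chi_B(x)}
\]
wherever $G_{a,q}$ is defined. For each $r \geq j_1$, the product in
\eqref{eq:product} is at most one when $n$ is large. Taking
logarithms, we find that for such $n$,
\[
\frac1n \sum_{i=0}^{n-1} \chi_B(\xi_{r+ik}(a)) \leq \frac{\log
  (4C)}{\log (1/|B|)}.
\]
We average over $r = j_1, \ldots, j_1 + k - 1$ and use that $B$ is
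open, to get
\begin{equation} \label{eq:ac}
  \nu(B) \leq \limsup_{n \to \infty} \nu_n(B) \leq \frac{\log
    (4C)}{\log (1/|B|)}.
\end{equation}

Any compact set of Lebesgue measure zero is contained in such sets $B$
with $|B|$ arbitrarily small. Since $C$ does not depend on $B$, it has
$\nu$-measure zero by \eqref{eq:ac}. By inner regularity, $\nu$ is
absolutely continuous.

In particular, $\nu$ gives no mass to the partition points. If $f$ is
continuous, then $f \circ T_a - f$ is therefore bounded and continuous
$\nu$-almost everywhere. Its integral with respect to $\nu_n$ is
$(f(\xi_n(a)) - f(\xi_0(a)))/n$, which tends to zero. Hence its
integral with respect to $\nu$ vanishes, and $\nu$ is invariant.

If $\mu_a$ is the only absolutely continuous invariant probability
measure, then it is the only accumulation point of $\nu_n$, and $\nu_n
\to \mu_a$ by weak compactness. This proves Theorem~\ref{the:main},
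given Proposition~\ref{pro:weights}.

\subsection{Proof of Proposition~\ref{pro:weights}}

By countability, it suffices to fix $k$, $q$, $r$ and $J \in
\mathscr{Q}_r$, and to prove \eqref{eq:product} for almost every $a
\in J$. Denote the product by $P_n(a)$. The sets $J_w$ with $w \in
W_{nk}$ cover almost all of $J$. If $w$ is the concatenation of $v_1,
\ldots, v_n \in W_k$, then the chain rule gives
\[
P_n(a) = q(v_1) \cdots q(v_n) \, |(T_a^{nk})'(\xi_r(a))|, \qquad a \in
J_w.
\]
By Lemma~\ref{lem:parameter},
\[
\int_J P_n(a) \, \mathrm{d}a \leq 2 \Bigl( \sum_{v \in W_k} q(v)
\Bigr)^n.
\]
The right-hand side is summable in $n$. Hence $\sum_n P_n(a)$ is
finite, and $P_n(a) \to 0$, for almost every $a \in J$. \qed

\subsection{Remarks on the hypotheses}

The proof of Theorem~\ref{the:main} is complete, and does not depend
on the following two remarks.

\begin{remark} \label{rem:unique}
  It is classical that $T_a$ has finitely many ergodic absolutely
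  continuous invariant probability measures, that all other absolutely
  continuous invariant probability measures are convex combinations of
  these, and that their supports are finite unions of intervals with
  pairwise disjoint interiors; see \cite{liyorke, wong} and
  \cite[Chapter~8]{boyarskygora}. Each support is forward
  invariant. An orbit with the property in Theorem~\ref{the:main} must
  enter one of the supports, and then stays there. Thus, even without
  uniqueness, $X(a)$ is typical for one of the ergodic measures for
  almost every $a$.

  The large image property of \cite{persson} says that for some $m$
  and $\delta > 0$, the image under $T_a^m$ of each non-empty cylinder
  of order $m$ contains $(-\delta,\delta)$, and $\inf |(T_a^m)'| > 1 +
  1/\delta \geq 2$. This forces uniqueness. Let $U$ be a longest open
  interval in one of the supports. If $U$ contained no non-empty
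  cylinder of order $m$, it would meet at most two, and $T_a^m(U)$
  would contain an interval longer than $U$. Hence every support
  contains $(-\delta,\delta)$, and there is only one.
\end{remark}

\begin{remark} \label{rem:hits}
  In the proof of Lemma~\ref{lem:parameter}, each function $\xi_{r+n}
  - b_i$ has at most one zero in $J_w$. So the convention on
  $\mathscr{Q}_j$ in Section~\ref{sec:statement} holds for all $j$
  once it holds for $j = j_1$.

  The convention can be dropped if $T_a$ is defined at the partition
  points by one-sided limits, and the branches extend to $C^1$
  functions of $(a,x)$ near the closed strips. To see this, let $A$ be
  the set of parameters for which the first $j_1$ steps of the orbit
  use a given sequence of branches. On $A$, the function $\xi_{j_1}$
  agrees with the function $Y$ obtained by applying the extended
  branches to $X$. This function is $C^1$ near $A$, and the
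  computation leading to \eqref{eq:fast} gives $|Y'| > \kappa + 1 +
  \beta$ almost everywhere on $A$. Almost all of $A$ is thus covered
  by countably many intervals on which this inequality holds and $|Y|
  \leq 1$. On each of them, the theorem applies to $Y$ with $j_1 = 0$.
\end{remark}

\end{document}
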